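\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\img}{\operatorname{img}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\isom}{\simeq}

\begin{document}
\title[Relative Hard Lefschetz theorem for fans]{A Short Proof of the Relative Hard Lefschetz Theorem for Fans.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Karu's Relative Hard Lefschetz theorem and Relative Hodge-Riemann bilinear relations for fans from the absolute theorems, by differentiating a Hodge norm twice.
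\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

This note concerns the combinatorial intersection cohomology of fans, rational or not, developed in \cite{BBFK, BL1}. For a complete fan with a strictly convex function, the Hard Lefschetz theorem (HL) and the Hodge-Riemann bilinear relations (HR) were established in \cite{Karu1, BL2}. Their relative forms, RHL and RHR, are statements about a subdivision of fans. For rational fans they come from toric geometry (see \cite{dCMM}), and in general they are due to Karu \cite{Karu2}. Our purpose is to derive the relative theorems from the absolute ones by a short argument in linear algebra.

We begin with the statements. Let $\pi:\hat\Sigma\to\Sigma$ be a subdivision. The cones of either fan are allowed to contain lines. Fix $\tau\in\hat\Sigma$ and let $\cL^\tau$ be the indecomposable sheaf based at $\tau$. Its direct image splits as
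\[ \pi_*\cL^\tau = \bigoplus_{\sigma\in\Sigma} W_\sigma\otimes\cL^\sigma. \]
Each graded vector space $W_\sigma$ lies in even degrees and carries a nondegenerate symmetric pairing and an action of the piecewise linear functions on $\hat\Sigma$ (see Section~\ref{sec-W}). Let $\hat{l}$ be such a function, and assume that it is \emph{relatively strictly convex}: strictly convex on the subdivision of each cone of $\Sigma$.

\begin{theorem}[Relative Hard Lefschetz]\label{thm-RHL}
Let $\sigma\in\Sigma$ and $d=\dim\sigma-\dim\tau$. For all $i>0$ the map
\[ \hat{l}^i: W_\sigma^{d-i}\to W_\sigma^{d+i} \]
is bijective.
\end{theorem}

\begin{theorem}[Relative Hodge-Riemann bilinear relations]\label{thm-RHR}
With $\sigma$ and $d$ as above, let $i\geq 0$ and let $w\in W_\sigma^{d-i}$ be nonzero with $\hat{l}^{i+1}w=0$. Then
\[ (-1)^{\frac{d-i}{2}}\langle \hat{l}^i w,w\rangle>0. \]
\end{theorem}

For $\tau=\{0\}$ these are Theorems 1.1 and 1.2 of \cite{Karu2}, and the graded dimension of $W_\sigma$ is Stanley's local $h$-vector \cite{Stanley}. Arbitrary $\tau$ gives the extended versions in \cite[Section 4]{Karu2}, where RHL for a direct sum of sheaves is read summand by summand.

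It is convenient to have one word for the two conclusions. Let $H$ be a finite dimensional real vector space, graded in even degrees, with a nondegenerate symmetric pairing such that $\langle H^j,H^k\rangle=0$ unless $j+k=2n$. We call $H$ a \emph{Poincar\'e space with center $n$}, and write $\varepsilon_i=(-1)^{(n-i)/2}$ when $n-i$ is even. A self-adjoint operator $L$ of degree $2$ \emph{polarizes} $H$ if for all $i\geq 0$:
\begin{itemize}
\item[(HL)] $L^i:H^{n-i}\to H^{n+i}$ is bijective;
\item[(HR)] $\varepsilon_i\langle L^ix,x\rangle>0$ for every nonzero $x\in H^{n-i}$ with $L^{i+1}x=0$.
\end{itemize}

We also obtain the other two main theorems of \cite{Karu2}. They are stated here for pointed fans, to which one reduces by dividing by the smallest cone. A fan is \emph{convex} if its support is convex and has full dimension.

\begin{theorem}\label{thm-convex}
Let $\Phi$ be a pointed convex fan of dimension $n$. Every strictly convex piecewise linear function $\hat{l}$ on $\Phi$ polarizes the Poincar\'e space
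\[ W(\Phi)=\img\big(IH(\Phi,\partial\Phi)\to IH(\Phi)\big), \]
whose center is $n$.
\end{theorem}

\begin{theorem}\label{thm-complete}
Let $l$ and $\hat{l}$ be piecewise linear functions on a pointed complete fan $\hat\Sigma$ of dimension $n$, with $l$ convex and $\hat{l}$ strictly convex. For all $i\geq 1$:
\begin{enumerate}
\item $\hat{l}^{i-1}: l\cdot IH^{n-i}(\hat\Sigma)\to l\cdot IH^{n+i-2}(\hat\Sigma)$ is bijective.
\item If $h\in IH^{n-i}(\hat\Sigma)$ satisfies $lh\neq 0$ and $\hat{l}^i lh=0$, then
\[ (-1)^{\frac{n-i}{2}}\langle \hat{l}^{i-1}lh,h\rangle>0. \]
\end{enumerate}
\end{theorem}

All four theorems will follow from one statement that does not mention fans.

\begin{theorem}\label{thm-linear}
Let $\ell$ and $\chi$ be commuting self-adjoint operators of degree $2$ on a Poincar\'e space $H$. If $\ell+t\chi$ polarizes $H$ for all large $t\in\RR$, then $\ell$ polarizes
\[ W=\ker\chi/(\ker\chi\cap\chi H), \]
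with the induced pairing and the same center.
\end{theorem}

The idea of the proof is as follows. The operator $\ell+t\chi$ determines a Hodge norm $\|\cdot\|_t$ on $H$. For nonzero $h\in\ker\chi$ the function $\|h\|_t^2$ is both rational and log-convex in $t$, so it stays bounded as $t\to\infty$. The same differential inequality shows that it tends to zero if $h$ also lies in $\chi H$. Since $\ell+t\chi=\ell$ on $\ker\chi$, these two facts carry the Hodge-Riemann relations from $H$ to $W$.

Let us compare this with earlier work. The proof in \cite{Karu2} is an induction on dimension that runs through Theorems~\ref{thm-RHL}--\ref{thm-complete} together. It uses the perverse filtration, a deformation argument for signatures, McMullen's argument for simplicial fans, and a sequence of star subdivisions. We keep its formulation in terms of $W(\Phi)$ and its opening move, the completion of $\Phi$ by one ray. The induction and the four tools just listed are replaced by Section~\ref{sec-norm}.

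A second approach is the decomposition theorem for Lefschetz modules of Amini, Huh and Larson \cite{AHL}, which they apply to reprove the unimodality of local $h$-vectors. Their results are much more general than what is needed here, and are proved by an induction involving the perverse filtration, in the spirit of de Cataldo and Migliorini \cite{dCM}. Theorem~\ref{thm-linear} is a special case of \cite[Corollary 1.11]{AHL}, and statements of this kind go back to the asymptotic Hodge theory of \cite{CKS, KK}. Our contribution is therefore the direct proof, not the statement.

The method also has a model in Hodge theory. The study of the growth of Hodge norms, and of differential equations for $\mathfrak{sl}_2$-triples, goes back to Schmid \cite{Schmid}. Sabbah and Schnell \cite{SS} bound the norm of a monodromy invariant section using the subharmonicity of its logarithm, and Lemma~\ref{lem-growth}(1) is an elementary analogue of that step. We use no result from these papers, nor from \cite{Karu2} or \cite{AHL}. We assume only finite dimensional representations of $\mathfrak{sl}_2$ and the foundations on which \cite{Karu2} also rests: the sheaves $\cL^\tau$, Poincar\'e duality (Theorem~\ref{thm-PD}) and the absolute HL and HR (Theorem~\ref{thm-abs}).

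Section~\ref{sec-fans} reviews these foundations and describes the spaces $W_\sigma$. Section~\ref{sec-norm}, which can be read on its own, proves Theorem~\ref{thm-linear}. The theorems on fans are deduced in Section~\ref{sec-proofs}.

\section{Intersection cohomology of fans.}\label{sec-fans}

The material of this section is standard. Our references are \cite{BBFK, BBFK2, BL1, BL2}.

\subsection{The sheaves $\cL^\tau$.}

Let $\Sigma$ be a fan in a real vector space $V$. It is \emph{pointed} if $\{0\}$ is one of its cones. We write $[\sigma]$ for the fan of faces of a cone $\sigma$ and $\partial\sigma$ for the fan of proper faces. A piecewise linear function on a convex fan is \emph{strictly convex} if it is convex and its maximal domains of linearity are the maximal cones.

Let $A$ and $\cA_\sigma$ be the rings of polynomial functions on $V$ and on $\sigma$, with linear functions in degree $2$. For a graded $A$-module $M$ put $\overline{M}=M/\fm M$, where $\fm$ is the ideal generated by the linear functions. The open sets of $\Sigma$ are its subfans, and the rings $\cA_\sigma$ are the stalks of a sheaf $\cA$. For a sheaf $\cF$ and subfans $\Delta'\subset\Delta$, we let $\cF(\Delta,\Delta')$ be the kernel of $\cF(\Delta)\to\cF(\Delta')$.

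The sheaf of graded $\cA$-modules $\cL^\tau$ is characterized by three conditions. Its stalk at $\sigma$ is zero unless $\sigma\geq\tau$. Its stalk at $\tau$ is $\cA_\tau$. For $\sigma>\tau$, its stalk is a free $\cA_\sigma$-module of finite rank and restriction induces an isomorphism
\begin{equation}\label{eq-min}
\overline{\cL^\tau_\sigma}\isom\overline{\cL^\tau(\partial\sigma)}.
\end{equation}
This sheaf is flabby. On a pointed fan we write $\cL=\cL^{\{0\}}$; its restriction to a subfan is the sheaf $\cL$ of that subfan.

The cones $\sigma\geq\tau$ project to a pointed fan $\Sigma/\tau$ in $V/\Span\tau$. If $B\subset A$ is the ring of polynomial functions on the quotient space, then on these cones
\begin{equation}\label{eq-quot}
\cL^\tau=\cL_{\Sigma/\tau}\otimes_B A.
\end{equation}
Indeed, the functor $\otimes_BA$ is exact, so it commutes with taking sections, and it does not change $\overline{M}$. Hence the right hand side satisfies the three conditions.

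We need one case of the K\"unneth formula. Let $\Delta$ be a pointed fan and $\rho$ a ray such that the projection along $\Span\rho$ is injective on the support $|\Delta|$. The cones $\nu$ and $\nu+\rho$, for $\nu\in\Delta$, form a fan $\Delta^\rho$. Let $y$ be a piecewise linear function on $\Delta^\rho$ that is zero on $\Delta$ and nonzero on $\rho$. Projecting along $\rho$ identifies $\cA_{\nu+\rho}$ with $\cA_\nu[y]$.

\begin{lemma}\label{lem-ray}
We have $\cL(\Delta^\rho)=\cL(\Delta)[y]$, and restriction to $\Delta$ is given by setting $y=0$.
\end{lemma}

\begin{proof}
Consider the sheaf with stalks $\cL_\nu$ at $\nu$ and $\cL_\nu[y]$ at $\nu+\rho$. Its module of sections over $\partial(\nu+\rho)$ is $\cL_\nu\oplus y\,\cL(\partial\nu)[y]$. The free module $\cL_\nu[y]$ maps onto this module, with kernel contained in $y\,\cL_\nu[y]$. So \eqref{eq-min} holds, and the sheaf is $\cL$.
\end{proof}

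\subsection{Poincar\'e duality and the absolute theorems.}

For a pointed convex fan $\Phi$ of dimension $n$, set
\[ IH(\Phi)=\overline{\cL(\Phi)},\qquad IH(\Phi,\partial\Phi)=\overline{\cL(\Phi,\partial\Phi)}. \]
Complete fans are included, with $\partial\Phi=\emptyset$.

Fix a volume form on $V$. Choose a simplicial subdivision $p:\Phi'\to\Phi$ and a morphism of $\cA$-modules $\cL\to p_*\cA_{\Phi'}$ that is the identity at the zero cone. This turns sections of $\cL$ into piecewise polynomial functions on $\Phi'$. For a maximal cone $\nu\in\Phi'$, let $e_\nu$ be the product of $n$ linear forms that are nonnegative on $\nu$, define its facets, and have wedge product equal to the volume form up to sign. For $f\in\cL(\Phi,\partial\Phi)$ and $g\in\cL(\Phi)$ of total degree $2n$, the intersection pairing is given by Brion's formula \cite{Brion}:
\begin{equation}\label{eq-brion}
\langle f,g\rangle=\sum_{\nu}\frac{f_\nu\, g_\nu}{e_\nu}.
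\end{equation}
Other normalizations differ from this one by a positive factor, which does not affect any of our statements.

\begin{theorem}[\cite{BBFK, BBFK2, BL2}]\label{thm-PD}
The $A$-modules $\cL(\Phi)$ and $\cL(\Phi,\partial\Phi)$ are free. The sum \eqref{eq-brion} is a real number, independent of the subdivision and the morphism, and it defines a perfect pairing
\[ IH^{n-i}(\Phi,\partial\Phi)\times IH^{n+i}(\Phi)\to\RR \]
for each $i\in\ZZ$.
\end{theorem}

\begin{theorem}[\cite{Karu1}, {\cite[Theorems 1.1 and 1.2]{BL2}}]\label{thm-abs}
A strictly convex piecewise linear function on a pointed complete fan $\Psi$ polarizes the Poincar\'e space $IH(\Psi)$, whose center is $\dim\Psi$.
\end{theorem}

Let $\iota:IH(\Phi,\partial\Phi)\to IH(\Phi)$ be the natural map, so that $W(\Phi)=\img\iota$. The pairing on $W(\Phi)$ is
\[ \langle\iota f,\iota g\rangle=\langle f,\iota g\rangle. \]
By \eqref{eq-brion} the right hand side is symmetric in $f$ and $g$, so it depends only on $\iota f$ and $\iota g$. By Theorem~\ref{thm-PD} it is nondegenerate. Thus $W(\Phi)$ is a Poincar\'e space with center $n$. Piecewise linear functions act on it by self-adjoint operators, and linear functions act by zero.

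\subsection{The spaces $W_\sigma$.}\label{sec-W}

Let $\pi:\hat\Sigma\to\Sigma$ be a subdivision and $\tau\in\hat\Sigma$. For $\sigma\in\Sigma$ let $\hat\sigma=\pi^{-1}[\sigma]$, viewed as a convex fan in $\Span\sigma$.

Suppose that $\tau\subset\sigma$. Near a relative interior point of $\tau$, the fan $\hat\sigma$ is the product of $\hat\sigma/\tau$ with $\Span\tau$. It follows that $\hat\sigma/\tau$ is a pointed convex fan of dimension $\dim\sigma-\dim\tau$, and that its boundary consists of the images of the cones $\nu\geq\tau$ of $\partial\hat\sigma$. It also follows that a strictly convex function on $\hat\sigma$, once changed by a linear function so as to vanish on $\tau$, induces a strictly convex function on $\hat\sigma/\tau$.

The sheaf $\pi_*\cL^\tau$ is flabby, and its stalk $\cL^\tau(\hat\sigma)$ is a free $\cA_\sigma$-module by \eqref{eq-quot} and Theorem~\ref{thm-PD}. Such a sheaf has a decomposition $\bigoplus_\sigma W_\sigma\otimes\cL^\sigma$ \cite{BBFK, BL1}. This does not require $\Sigma$ to be pointed: the decomposition is built one cone at a time, by writing a surjection from a graded free module as the sum of a minimal free cover and a zero map. Clearly $W_\sigma=0$ unless $\tau\subset\sigma$.

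\begin{lemma}\label{lem-W}
If $\tau\subset\sigma$, then $W_\sigma\isom W(\hat\sigma/\tau)$.
\end{lemma}

\begin{proof}
For a sheaf $\cF$ on $\Sigma$, consider the image of
\[ \overline{\cF([\sigma],\partial\sigma)}\to\overline{\cF_\sigma}. \]
For $\cF=\cL^\sigma$ it is $\RR$. For $\cF=\cL^\nu$ with $\nu\neq\sigma$ it is zero, either by \eqref{eq-min} or because the stalk vanishes. So for $\cF=\pi_*\cL^\tau$ the image is $W_\sigma$. In this case the map is $\overline{\cL^\tau(\hat\sigma,\partial\hat\sigma)}\to\overline{\cL^\tau(\hat\sigma)}$, which by \eqref{eq-quot} is the map $\iota$ of the fan $\hat\sigma/\tau$.
\end{proof}

The pairing and the action of $\hat{l}$ on $W_\sigma$ are those of $W(\hat\sigma/\tau)$.

\begin{remark}
These two structures can also be described as the diagonal blocks, with respect to the decomposition, of the self-duality of $\pi_*\cL^\tau$ and of multiplication by $\hat{l}$. The block belonging to $\sigma$ is read off from the stalk at $\sigma$ modulo $\fm$, where the two morphisms become the intersection pairing and multiplication by $\hat{l}$ on $\hat\sigma/\tau$. Both descriptions appear in \cite[Section 4]{Karu2}. We only need the local one.
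\end{remark}

\section{The Hodge norm.}\label{sec-norm}

Throughout this section $H$ is a Poincar\'e space with center $n$.

\subsection{Definition of the norm.}

Let $L$ be any operator of degree $2$ on $H$ that satisfies (HL). For $k\geq 0$ let $P_k$ be the kernel of $L^{k+1}$ on $H^{n-k}$. Using the Lefschetz decomposition $H=\bigoplus_{0\leq j\leq k}L^jP_k$, define an involution $J=J(L)$ by
\[ J\Big(\frac{L^jp}{j!}\Big)=\varepsilon_k\,\frac{L^{k-j}p}{(k-j)!},\qquad p\in P_k. \]
We record three standard properties.
\begin{enumerate}
\item[(J1)] $J(gLg^{-1})=gJ(L)g^{-1}$ for every automorphism $g$ of the graded vector space $H$. This is clear, as the definition does not involve the pairing.
\item[(J2)] $J(L)$ is a rational function of $L$, without poles on the open set where (HL) holds. Indeed, the splitting $x=p+Lz$ of $x\in H^{n-k}$, with $p\in P_k$, is given by $z=(L^{k+2})^{-1}L^{k+1}x$. Repeating this computes the whole Lefschetz decomposition from $L$ and the inverses of the maps in (HL).
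\item[(J3)] Let $\Lambda=JLJ$, and let $Y$ and $D$ act on $H^{2j}$ by $2j-n$ and $(-1)^j$, respectively. Then
\[ [L,\Lambda]=Y,\quad [Y,L]=2L,\quad [Y,\Lambda]=-2\Lambda,\quad J=e^Le^{-\Lambda}e^LD. \]
To see this for the span of $p,Lp,\ldots,L^kp$, where $0\neq p\in P_k$, identify $L^jp/j!$ with the polynomial $\binom{k}{j}u^{k-j}v^j$. Then $J$ is $\varepsilon_k$ times the exchange of $u$ and $v$, while $L=v\,\partial_u$ and $\Lambda=u\,\partial_v$. The operator $e^Le^{-\Lambda}e^L$ is the substitution $u\mapsto v$, $v\mapsto -u$, and $D$ is $\varepsilon_k$ times the substitution $v\mapsto -v$.
\end{enumerate}

Now assume that $L$ polarizes $H$, and put
\[ (x,y)=\langle x,Jy\rangle,\qquad \|x\|^2=(x,x). \]

\begin{lemma}\label{lem-norm}
The form $(\cdot,\cdot)$ is an inner product, and $|\langle x,y\rangle|\leq\|x\|\,\|y\|$ for all $x,y\in H$. For $i\geq 0$ and $x\in H^{n-i}$,
\begin{equation}\label{eq-almost}
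\varepsilon_i\langle L^ix,x\rangle\geq\|x\|^2-\|L^{i+1}x\|^2.
\end{equation}
\end{lemma}

\begin{proof}
By (HR), each $P_k$ has a basis that is orthonormal for $\varepsilon_k\langle L^k\cdot,\cdot\rangle$. As $p$ runs through these bases, the vectors $L^jp$ with $0\leq j\leq k$ form a basis of $H$. The only nonzero pairings among them are $\langle L^jp,L^{k-j}p\rangle=\varepsilon_k$. So this basis is orthogonal for $(\cdot,\cdot)$, with $\|L^jp\|^2=j!/(k-j)!$, and $J$ is an isometry. The bound on $\langle x,y\rangle=(x,Jy)$ is then the Cauchy-Schwarz inequality.

All three quadratic forms in \eqref{eq-almost} are diagonal in this basis, so we may take $x=L^jp$ with $k=i+2j$. The left hand side is $(-1)^j$, and $\|x\|^2=j!/(i+j)!\leq 1$. This settles the case $j=0$. For $j\geq 1$ we have $\|L^{i+1}x\|^2=(i+j+1)!/(j-1)!\geq 2$, so the right hand side is at most $-1$.
\end{proof}

\subsection{Variation of the norm.}

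Let $\ell$ and $\chi$ be as in Theorem~\ref{thm-linear}, and take $L=\ell+t\chi$ with $t$ large. The operators $J$ and $\Lambda$ and the norm $\|\cdot\|=\|\cdot\|_t$ now depend on $t$, and a prime denotes the derivative in $t$. Since $\chi$ is self-adjoint for $\langle\cdot,\cdot\rangle$, its adjoint for $(\cdot,\cdot)$ is $\chi^*=J\chi J$.

\begin{lemma}\label{lem-convexity}
Fix a nonzero $x\in H$ and let $f(t)=\|x\|_t^2$. Then
\[ f\cdot(\log f)''\geq\|\chi^*x\|^2-\|\chi x\|^2. \]
\end{lemma}

\begin{proof}
We may assume that $\chi\neq 0$. Then $Y\neq 0$, and $\fg=\Span(L,Y,\Lambda)$ is a copy of $\mathfrak{sl}_2$ that acts on $\End H$ by commutators. Since $[L,\chi]=0$ and $[Y,\chi]=2\chi$, the operator $\chi$ is a highest weight vector of weight $2$. Hence there is a map of $\fg$-modules $\phi:\fg\to\End H$ with $\phi(L)=\chi$. It satisfies $\phi([a,b])=[a,\phi(b)]=[\phi(a),b]$. Put
\[ S=\phi(Y)=[\chi,\Lambda]. \]
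Being $\fg$-linear, $\phi$ commutes with conjugation by $e^L$ and by $e^{-\Lambda}$. It preserves degrees, so it commutes with conjugation by $D$. By (J3) it therefore commutes with conjugation by $J$. Applying $\phi$ to the identities $[Y,L]=2L$, $JYJ=-Y$ and $[Y,\Lambda]=-2JLJ$, we obtain
\begin{equation}\label{eq-S}
[S,L]=2\chi,\qquad JSJ=-S,\qquad [S,\Lambda]=-2\chi^*.
\end{equation}

The first identity says that, to first order, $L$ moves by conjugation with graded automorphisms:
\[ L+s\chi=e^{sS/2}Le^{-sS/2}+O(s^2). \]
By (J1) and (J2), the operators $J$ and $\Lambda$ move in the same way. With the other two identities in \eqref{eq-S} this gives
\[ J'=\tfrac12[S,J]=-JS,\qquad \Lambda'=\tfrac12[S,\Lambda]=-\chi^*. \]
Consequently $(y,z)'=-(y,Sz)$ for fixed $y,z\in H$. In particular $S$ is symmetric for the inner product. Moreover $S'=[\chi,\Lambda']=-[\chi,\chi^*]$. Thus $f'=-(x,Sx)$ and
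\[ f''=(x,S^2x)+(x,[\chi,\chi^*]x)=\|Sx\|^2+\|\chi^*x\|^2-\|\chi x\|^2. \]
Finally $f\cdot(\log f)''=f''-(f')^2/f$, and $(f')^2/f\leq\|Sx\|^2$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem-growth}
Let $h\in\ker\chi$. As $t\to\infty$:
\begin{enumerate}
\item $\|h\|_t$ is bounded.
\item If $h\in\chi H$, then $\|h\|_t\to 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero $x\in H$, the function $f(t)=\|x\|_t^2$ is positive, and it is rational by (J2). Let $ct^a$ be its leading term at infinity, with $c>0$ and $a=a(x)\in\ZZ$. Then $\log f-a\log t$ is a convergent power series in $1/t$, so $(\log f)''=-at^{-2}+O(t^{-3})$. Lemma~\ref{lem-convexity} becomes
\begin{equation}\label{eq-growth}
\|\chi x\|^2\geq\|\chi^*x\|^2+ca\,t^{a-2}+O(t^{a-3}).
\end{equation}

We may assume that $h\neq 0$. For $x=h$ the left hand side of \eqref{eq-growth} is zero. This forces $a(h)\leq 0$, which proves (1). The same inequality then gives $\|\chi^*h\|^2=O(t^{-3})$, both when $a(h)=0$ and when $a(h)\leq -1$.

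Suppose now that $h=\chi g$. For $x=g$ the left hand side of \eqref{eq-growth} is bounded, by (1). This forces $a(g)\leq 2$, so $\|g\|=O(t)$. Therefore
\[ \|h\|^2=(\chi g,h)=(g,\chi^*h)\leq\|g\|\,\|\chi^*h\|=O(t^{-1/2}). \qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm-linear}.}

Let $K=\ker\chi$. Its orthogonal complement for $\langle\cdot,\cdot\rangle$ is $\chi H$, so the induced pairing on $W=K/(K\cap\chi H)$ is nondegenerate. The operator $\ell$ preserves $K$ and $\chi H$, and it agrees with $L=\ell+t\chi$ on $K$.

Let $h\in K$ represent a nonzero class in $W^{n-i}$ that is killed by $\ell^{i+1}$. By \eqref{eq-almost}, for all large $t$,
\[ \varepsilon_i\langle\ell^ih,h\rangle\geq\|h\|_t^2-\|\ell^{i+1}h\|_t^2. \]
The last term tends to zero by Lemma~\ref{lem-growth}(2), because $\ell^{i+1}h\in K\cap\chi H$. On the other hand, there is $g\in K$ with $\langle h,g\rangle=1$. Then $\|h\|_t\geq 1/\|g\|_t$, which is bounded away from zero by Lemma~\ref{lem-growth}(1). Hence $\varepsilon_i\langle\ell^ih,h\rangle>0$. This is (HR).

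By (HR), no nonzero class in $W^{n-i}$ is killed by $\ell^i$. Since $W^{n-i}$ and $W^{n+i}$ are dual, they have the same dimension, and (HL) follows. \qed

\section{Proofs of the theorems on fans.}\label{sec-proofs}

\subsection{Completing a convex fan.}

Let $\Phi$ and $\hat{l}$ be as in Theorem~\ref{thm-convex}, and assume that $|\Phi|\neq V$. Following \cite[Section 5.1]{Karu2}, we complete $\Phi$ by adding one ray.

Let $F_1,\ldots,F_r$ be the facets of the cone $|\Phi|$, and let $u_1,\ldots,u_r\geq 0$ be the corresponding linear inequalities. Pick $v$ in the interior of $|\Phi|$, scale the $u_j$ so that $u_j(v)=1$, and put
\[ \rho=\RR_{\geq 0}\cdot(-v),\qquad \chi=\max(0,-u_1,\ldots,-u_r). \]
Every line parallel to $v$ meets $|\partial\Phi|$ exactly once. A point outside the interior of $|\Phi|$ is thus uniquely of the form $z-sv$ with $z\in|\partial\Phi|$ and $s\geq 0$, and $\chi(z-sv)=s$. It follows that
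\[ \Psi=\Phi\cup(\partial\Phi)^\rho \]
is a pointed complete fan on which $\chi$ is piecewise linear. Extend $\hat{l}$ to $\Psi$ by $\hat{l}(z-sv)=\hat{l}(z)$.

\begin{lemma}\label{lem-ample}
The function $\hat{l}+t\chi$ is strictly convex on $\Psi$ for all large $t$.
\end{lemma}

\begin{proof}
It is enough to check strict convexity across each of the finitely many cones of codimension one. The function $\chi$ is convex, and its maximal domains of linearity are $|\Phi|$ and the cones $F_j+\rho$. Across a wall that separates two of these domains $\chi$ is strictly convex, and so is $\hat{l}+t\chi$ for large $t$. Across a wall inside a domain $\chi$ is linear and $\hat{l}$ is strictly convex, because $\hat{l}$ is strictly convex on $\Phi$ and hence on the induced subdivision of each $F_j$.
\end{proof}

\begin{lemma}\label{lem-kernel}
Let $\chi$ act on $H=IH(\Psi)$. There is an isomorphism
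\[ W(\Phi)\isom\ker\chi/(\ker\chi\cap\chi H) \]
that respects the grading, the pairing and the action of $\hat{l}$.
\end{lemma}

\begin{proof}
We claim that the sequence
\[ \cL(\Psi)\xrightarrow{\ \chi\ }\cL(\Psi)\longrightarrow\cL(\Phi)\longrightarrow 0 \]
is exact. The restriction map is onto because $\cL$ is flabby, and $\chi$ vanishes on $\Phi$. Suppose that $f\in\cL(\Psi)$ vanishes on $\Phi$. By Lemma~\ref{lem-ray}, on $(\partial\Phi)^\rho$ we can write $f=\chi g$. Extend $g$ to $\Psi$ by flabbiness. Then $f=\chi g$ holds on $\Phi$ as well, both sides being zero there. This proves the claim.

Reducing modulo $\fm$, we find that the restriction $\beta:H\to IH(\Phi)$ has kernel $\chi H$. Let $\alpha:IH(\Phi,\partial\Phi)\to H$ be induced by extension by zero. Computing \eqref{eq-brion} on a simplicial subdivision of $\Psi$ and on its restriction to $\Phi$ gives
\[ \langle\alpha f,h\rangle_\Psi=\langle f,\beta h\rangle_\Phi. \]
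Both pairings are perfect, so $\img\alpha=(\ker\beta)^\perp=(\chi H)^\perp=\ker\chi$. Since $\iota=\beta\alpha$, the map $\beta$ sends $\ker\chi$ onto $W(\Phi)$, with kernel $\ker\chi\cap\chi H$. It preserves degrees and commutes with $\hat{l}$. It respects the pairings because $\langle\alpha f,\alpha g\rangle_\Psi=\langle f,\iota g\rangle_\Phi$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-RHL}--\ref{thm-convex}.}

If $\Phi$ is complete, Theorem~\ref{thm-convex} is Theorem~\ref{thm-abs}. Otherwise $\hat{l}+t\chi$ polarizes $IH(\Psi)$ for all large $t$, by Lemma~\ref{lem-ample} and Theorem~\ref{thm-abs}. By Theorem~\ref{thm-linear} and Lemma~\ref{lem-kernel}, $\hat{l}$ polarizes $W(\Phi)$. This proves Theorem~\ref{thm-convex}.

In Theorems~\ref{thm-RHL} and \ref{thm-RHR} we may assume that $\tau\subset\sigma$. By Lemma~\ref{lem-W}, they are then the conditions (HL) and (HR) of Theorem~\ref{thm-convex} for the $d$-dimensional convex fan $\Phi=\hat\sigma/\tau$. \qed

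\subsection{Proof of Theorem~\ref{thm-complete}.}

We apply Theorem~\ref{thm-convex} to the region above the graph of $l$. Let $s$ be the last coordinate on $V\times\RR$, let $\rho=\{0\}\times\RR_{\geq 0}$, and let $\Delta$ be the fan formed by the graphs of $l$ over the cones of $\hat\Sigma$. Then $\Phi=\Delta^\rho$ has support $\{s\geq l\}$. It is a pointed convex fan of dimension $n+1$ with boundary $\Delta$, and the pullback of $\hat{l}$ is strictly convex on it.

Let $M=\cL(\hat\Sigma)=\cL(\Delta)$ and $y=s-l$. By Lemma~\ref{lem-ray},
\[ \cL(\Phi)=M[y]=M[s],\qquad \cL(\Phi,\partial\Phi)=y\,M[s]. \]
So the maps $g\mapsto g$ and $g\mapsto yg$ identify $IH(\hat\Sigma)$ with $IH(\Phi)$ and with $IH(\Phi,\partial\Phi)$, respectively. As $s$ is a linear function, $\iota(yg)=-lg$. Hence
\[ W(\Phi)=l\cdot IH(\hat\Sigma). \]

To compute the pairing, make the choices in \eqref{eq-brion} for $\hat\Sigma$, and carry them to $\Phi$ by adjoining $\rho$ to the cones and $y$ to the stalks. With the product volume form we have $e_{\nu+\rho}=y\,e_\nu$. Therefore $\langle yg,h\rangle_\Phi=\langle g,h\rangle_{\hat\Sigma}$, and
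\[ \langle lg,lh\rangle_{W(\Phi)}=-\langle g,lh\rangle_{\hat\Sigma}. \]
For $h\in IH^{n-i}(\hat\Sigma)$, the class $lh$ has degree $(n+1)-(i-1)$. Condition (HL) for $W(\Phi)$ is thus part (1) of the theorem. Condition (HR) is part (2), since
\[ (-1)^{\frac{n-i+2}{2}}\langle\hat{l}^{i-1}lh,lh\rangle_{W(\Phi)}=(-1)^{\frac{n-i}{2}}\langle\hat{l}^{i-1}lh,h\rangle_{\hat\Sigma}. \]
This completes the proof. \qed

\end{document}
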